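\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\Kom}{\mathbf{Kom}}
\newcommand{\eps}{\epsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bott}{\operatorname{bott}}
\newcommand{\susp}{\operatorname{susp}}
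\newcommand{\inddiff}{\operatorname{inddiff}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{The index difference and a sharp spectral-flow-index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebert proved that the index differences of Hitchin and of Gromov--Lawson are weakly homotopic. We construct an explicit homotopy between them, over any paracompact base and with coefficients in any real $C^*$-algebra. It comes from a spectral-flow-index theorem for families of Clifford-linear operators whose domains may vary. For paths with compact resolvent, it suffices that the resolvent is Lipschitz with constant less than $2$. The constant $2$ is optimal, and no weaker modulus of continuity suffices, not even in the adiabatic limit.
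\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two index differences}

Let $M$ be a closed spin manifold of dimension $d$ and let $\Riem^+(M)$ be its space of metrics of positive scalar curvature. Join $g_{-1},g_1\in\Riem^+(M)$ by a path of metrics $g_t$, $t\in\bI:=[-1,1]$. The Dirac operators of the $g_t$ form a path of $\Cl^{d,0}$-linear Fredholm operators with invertible ends. This path is Hitchin's index difference $\inddiff_H$ \cite{Hit}. The Dirac operator of $dt^2+g_t$ on $\bR\times M$ is a single $\Cl^{d+1,0}$-linear Fredholm operator, and this is the index difference $\inddiff_{GL}$ of Gromov and Lawson \cite{GL}.

Ebert \cite{Eb} showed that $\bott\circ\inddiff_{GL}$ and $\inddiff_H$ become homotopic after pullback to any finite CW complex, a result which is used in \cite{BERW}. Buggisch \cite{Bug} treated Dirac operators twisted by bundles of Hilbert modules. Ebert expected that finiteness is unnecessary. This is not a formal matter, since weakly homotopic maps may differ by a phantom class. We write $F^{p,q}(X,Y;B)$ for the Fredholm model of real $K$-theory with coefficients in a $C^*$-algebra $B$, see Section \ref{sec:model}.

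\begin{MainThm}\label{thmA}
The maps $\bott\circ\inddiff_{GL}$ and $\inddiff_H$ on $\Riem^+(M)\times\Riem^+(M)$ are homotopic, by a homotopy which is invertible over the diagonal.

More generally, consider a bundle of closed spin $d$-manifolds over a paracompact space $X$, with two fiberwise metrics of positive scalar curvature that agree over a closed set $Y\subset X$. Twist the Dirac operators by a fiberwise flat bundle of finitely generated projective Hilbert $B$-modules. Then $\bott(\inddiff_{GL})=\inddiff_H$ in $\Omega F^{d,0}(X,Y;B)$.
\end{MainThm}

The proof also covers metrics on a noncompact manifold that are fixed outside a compact set (Remark \ref{rem:open}).

\subsection{The spectral-flow-index theorem}

Behind Theorem \ref{thmA} lies the statement that the index of $\partial_t+A(t)$ is the spectral flow of $A$. It goes back to \cite{APS}. Robbin and Salamon \cite{RS} proved it for abstract operators with compact resolvent, and differentiability of the path was later weakened to norm continuity \cite{Rab,AW,vdD}. There are versions for Hilbert modules \cite{Wahl,KL13,vdD,vdD2} and for real Clifford-linear operators \cite{Eb,BCLR}. The recent paper of Bourne, Carey, van den Dungen and Rennie \cite{BCDR} combines these two settings.

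To our knowledge, all these results require the domain of $A(t)$ to be fixed, at least after a change of frame. The spectral flow needs much less: it is defined as soon as the resolvent $R(t)=(A(t)-i)^{-1}$ is norm continuous \cite{BLP}. So one would like the index formula for all such paths. We determine how much regularity of $R$ it really takes.

A \emph{family of Fredholm paths} $A=(A_x(t))$ consists of odd, $\Cl^{p,q}$-linear, self-adjoint Fredholm operators with norm continuous resolvent, invertible for $t=\pm1$ (Definition \ref{def:paths}). It has a class $\Lambda(A)\in\Omega F^{p,q}(X,Y;B)$, which generalizes the spectral flow. The Clifford-linear form of $\partial_t+A$ is denoted $D_A$, and its class in $F^{p+1,q}(X,Y;B)$ is $\susp(A)$. We always use the \emph{natural domain} $\dom(\partial_t)\cap\dom(A)$.

\begin{MainThm}\label{thmB}
Let $A$ be a family of Fredholm paths over a paracompact pair $(X,Y)$. Assume that, locally in $X$, one of the following holds.
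\begin{enumerate}
\item $R$ is compact, and Lipschitz in $t$ with a constant $L<2$.
\item $R$ is differentiable in $t$, and $\partial_tR$ is compact and norm continuous in $(x,t)$.
\item $R$ is compact, the domain $W$ of $A_x(t)$ is fixed, and $(x,t)\mapsto A_x(t)$ is norm continuous as a family of operators on $W$.
\end{enumerate}
Then $D_A$ is self-adjoint and Fredholm on the natural domain, and
\[
\bott(\susp(A))=\Lambda(A).
\]
If in (1) we drop compactness and allow any constant $L$, or if in (3) we drop compactness, then the same holds for $\kappa A$, for all sufficiently large continuous $\kappa:X\to[1,\infty)$.
\end{MainThm}

Case (3), for compact $X$, is the setting of the earlier work. For $X=*$, $B=\bR$ and $(p,q)=(0,1)$, the two classes are the index of $\partial_t+A$ and the spectral flow (\cite[\S4.4]{Eb}, \cite[\S4]{Wahl}). Already there, cases (1) and (2) appear to be new.

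For example, let $A(t)=-d^2/dy^2$ on $[0,1]$, with the boundary conditions $u(0)=0$ and $2u(1)=tu'(1)$; compare \cite[\S4.3]{GPW}. The resolvent is analytic in $t\in\bI$. The lowest eigenvalue tends to $-\infty$ as $t\searrow0$, so no unitary change of frame leads to case (3). All $A(t)$ are invertible. Hence $\partial_t+A$ has index $0$, although $A(-1)$ is positive and $A(1)$ is not.

Theorem \ref{thmB} is sharp, and the statement for all continuous paths is false. Call $A$ \emph{Riesz continuous} if $A(1+A^2)^{-1/2}$ is norm continuous.

\begin{MainThm}\label{thmC}
For each of the following properties there is a path $A$ of invertible self-adjoint operators with compact resolvent on a real Hilbert space which has that property. In particular, the spectral flow of $A$ is $0$.
\begin{enumerate}
\item $R$ is Lipschitz with constant $2$, and no closed extension of $\partial_t+A$ is Fredholm.
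\item Given $L>2$: $R$ is Lipschitz with constant $L$. On the natural domain, $\partial_t+A$ and $-\partial_t+A$ are adjoints of each other, and $\partial_t+A$ is Fredholm of index $-1$.
\item Given a continuous, strictly increasing, concave $\omega$ with $\omega(0)=0$ and $\omega(h)/h\to\infty$ as $h\to0$: $\norm{R(t)-R(t')}\le\omega(|t-t'|)$, and the second sentence of (2) holds for $\kappa A$, for every $\kappa>0$.
\item $A$ is Riesz continuous, and no closed extension of $\partial_t+A$ is Fredholm.
\end{enumerate}
\end{MainThm}

For bounded operators, which do not have compact resolvent, failures of the index formula were found by Abbondandolo and Majer \cite{AM}.

\subsection{Overview of the paper}

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:analysis} we write $u=Qv$, with $Q$ an approximate inverse of $A$. This turns $\partial_t+A$ into $\partial_tQ+AQ$, which has bounded coefficients. Its real part is approximately $1+\frac12Q'$, and this is the source of the constant $2$. We then use Friedrichs' method for symmetric positive systems \cite{Fr}. Differentiability of the resolvent is also a classical hypothesis for parabolic equations with varying domains \cite{KT}.

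Section \ref{sec:proof} constructs the homotopy. It rotates the cylinder coordinate $t$ into the loop coordinate $s$, and it is a variant of Atiyah's rotation trick \cite{At}. Section \ref{sec:examples} proves Theorem \ref{thmC}.

\section{Preliminaries on Fredholm families}\label{sec:prelim}

\subsection{Conventions}

Let $B$ be a real $\sigma$-unital $C^*$-algebra. Let $H$ be a countably generated Hilbert $B$-module with a $\Cl^{p,q}$-structure in the sense of \cite[\S2.1]{Eb}, with grading $\iota$. We write $\Lin$ and $\Kom$ for the adjointable and the compact operators, and we complexify whenever $i$ occurs. Self-adjoint operators are understood to be regular \cite{Lance}. We put $\Re S=\frac12(S+S^*)$ and $\Re\ip uv=\frac12(\ip uv+\ip vu)$.

A family of self-adjoint operators $D_x$ is \emph{gap continuous} if $(D_x-i)^{-1}$ is norm continuous. Then $f(D_x)$ is norm continuous for $f\in C_0(\bR)$, and strongly continuous for bounded continuous $f$. An operator $D$ is Fredholm if and only if, for some $\eta>0$, $f(D)$ is compact for all $f\in C_c(-\eta,\eta)$ \cite[\S2]{Wahl}. In a gap continuous family, $\eta$ can be chosen locally constant, because the largest possible $\eta$ is determined by the essential norm of the resolvent. Finally, $D$ is invertible as soon as $\norm{Du}\ge c\norm u$ for some $c>0$ and all $u\in\dom D$.

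Let $\partial=\partial_t$ be the skew-adjoint derivative on $L^2(\bR;H)=L^2(\bR)\otimes H$, and let $\cW^1$ be its domain. A family $P(t)\in\Lin(H)$ is \emph{Lipschitz with constant $L$} if there are $P'(t)\in\Lin(H)$ of norm at most $L$ such that $P'v$ and $P'^*v$ are strongly measurable and $P(t)v-P(s)v=\int_s^tP'v$ for all $v\in H$. For $B=\bR$ this is the usual Lipschitz condition in the operator norm. Multiplication by a bounded Lipschitz family preserves $\cW^1$, and $[\partial,P]=P'$. A gap continuous path which is constant near $\pm\infty$ defines a self-adjoint operator on $L^2(\bR;H)$, whose resolvent is multiplication by the pointwise resolvent.

\subsection{The Fredholm model}\label{sec:model}

Let $X$ be paracompact and $Y\subset X$ closed. A \emph{cycle} consists of a bundle of $\Cl^{p,q}$-Hilbert $B$-modules with strongly continuous transition functions, and a strongly continuous family of bounded, odd, Clifford-linear, self-adjoint operators on it. The family must be invertible modulo norm continuous compact families, and invertible over $Y$. Cycles modulo concordance and modulo invertible cycles form the group $F^{p,q}(X,Y;B)$. We put $\Omega F^{p,q}(X,Y;B)=F^{p,q}((\bI,\partial\bI)\times(X,Y);B)$.

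For $B=\bR$ these are the groups of \cite[\S2.4]{Eb}. It is proven there that $F^{p,q}(X,Y;\bR)$ is the set of homotopy classes of maps from $(X,Y)$ to a fixed pair of spaces, whenever $X$ is paracompact and compactly generated. This pair is the target of the index differences.

Put $n(\lambda)=\lambda(1+\lambda^2)^{-1/2}$. Let $D_x$ be a family of odd, Clifford-linear, self-adjoint Fredholm operators which is invertible over $Y$ and gap continuous in suitable local trivializations. Then $n(D_x)$ is a cycle, whose class we denote by $[D]$. Indeed, $g(D_x)$ is a local parametrix if $g$ is continuous and equals $1/n$ outside $(-\eta/2,\eta/2)$, and local parametrices can be patched by a partition of unity. Over $Y$, the same formula with small $\eta$ gives the inverse.

The Bott map $F^{p+1,q}\to\Omega F^{p,q}$ sends a cycle $F$ to $F+sJ$, where $s\in\bI$ and $J=e_1\iota$. We have
\begin{equation}\label{eq:bott}
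\bott[D]=[D+sJ].
\end{equation}
To see this, note that a convex combination $Z$ of $n(D)+sJ$ and $n(D+sJ)$ has the form $aD+bsJ$, where $a,b\ge(2+D^2)^{-1/2}$ are even functions of $D$. Since $J$ anticommutes with $D$, the square $Z^2$ is a function of $D$, and it is at least $(D^2+s^2)(2+D^2)^{-1}$. So the construction of parametrices above shows that these $Z$ form a concordance.

\subsection{Paths and their suspension}

\begin{definition}\label{def:paths}
A \emph{family of Fredholm paths} over $(X,Y)$ consists of a bundle as above and of odd, Clifford-linear, self-adjoint Fredholm operators $A_x(t)$, $(x,t)\in X\times\bI$, on its fibers. We require that $A$ is gap continuous in suitable local trivializations, that $A_x(\pm1)$ is invertible, and that $A_y(t)$ is independent of $t$ for $y\in Y$. We put $\Lambda(A)=[A]\in\Omega F^{p,q}(X,Y;B)$.
\end{definition}

All families on $\bI$ are extended constantly to $\bR$. On $\hat H=H\oplus H$, let
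\[
\hat A=\mat A00{-A},\qquad \gamma=\mat0{-1}10,\qquad J=\mat0{-1}{-1}0 .
\]
These three operators anticommute pairwise. Following \cite[\S3.3]{Eb}, we give $\hat H$ the grading $\diag(\iota,-\iota)$, the diagonal $\Cl^{p,q}$-action, and the additional generator $e_1=\left(\begin{smallmatrix}0&\iota\\-\iota&0\end{smallmatrix}\right)$. Then $J$ is the operator that occurs in the Bott map. The \emph{suspension}
\[
D_A=\gamma\partial+\hat A\quad\text{on}\quad\cH=L^2(\bR;\hat H)
\]
is odd and $\Cl^{p+1,q}$-linear. Once we know that it defines a cycle, we put $\susp(A)=[D_A]$.

\section{The analysis of the suspension}\label{sec:analysis}

\subsection{Tame families}

The following condition covers all cases of Theorem \ref{thmB}.

\begin{definition}\label{def:tame}
A family of Fredholm paths is \emph{tame} if each point of $X$ has a neighborhood $U$, with a trivialization as in Definition \ref{def:paths}, a constant $c>0$, and norm continuous self-adjoint families $Q:U\times\bI\to\Lin(\hat H)$ and $K:U\times\bI\to\Kom(\hat H)$ such that:
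\begin{enumerate}
\item $Q$ anticommutes with $\gamma$, and $JQ+QJ$ is compact;
\item $Q_x(t)$ is a bijection from $\hat H$ onto $\dom\hat A_x(t)$, and $\hat AQ$ is norm continuous;
\item each $Q_x$ is Lipschitz, and for both signs and almost all $t$,
\begin{equation}\label{eq:tame}
\Re(\hat AQ)\pm\tfrac12\gamma Q'+K\ge c .
\end{equation}
\end{enumerate}
\end{definition}

Note that $\gamma Q'$ is self-adjoint, by (1).

\begin{proposition}\label{prop:examples}
In cases (1)--(3) of Theorem \ref{thmB}, $A$ is tame. In the situation of the last sentence of that theorem, $\kappa A$ is tame.
\end{proposition}

\begin{proof}
In case (1), take $Q=(\hat A+J)^{-1}$. A constant unitary change of basis in $\bC^2$ transforms $Q$ into $\left(\begin{smallmatrix}0&R^*\\R&0\end{smallmatrix}\right)$. So $Q$ is compact and Lipschitz with constant $L$. Since $\hat AQ=1-JQ$, we can take $K=\Re(JQ)$ and $c=1-L/2$.

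In general, choose $\eta$ as in Section \ref{sec:prelim}, valid on $U\times\bI$, and an even function $f\in C_c^\infty(-\eta,\eta)$ with $f(0)\ne0$. Put $h(\lambda)=(\lambda^2+f(\lambda)^2)^{-1}$ and
\begin{equation}\label{eq:Q}
Q=(\hat A+Jf(\hat A))^{-1}=\hat Ah(\hat A)+Jf(\hat A)h(\hat A).
\end{equation}
Conditions (1) and (2) hold, and $1-\hat AQ=Jf(\hat A)Q$ is compact. The functions $\lambda h$ and $fh$ are smooth on the circle $\bR\cup\{\infty\}$. So they are Fourier series in the Cayley transform, with rapidly decreasing coefficients. The Cayley transform of $A$ is $1+2iR$, and we can differentiate term by term. Thus $Q$ is Lipschitz if $R$ is, with a constant depending only on $f$ and $L$. Moreover $Q'$ is compact and norm continuous if $R'$ is. In case (2), take $K=\Re(Jf(\hat A)Q)+\frac12|Q'|$. If $R$ is only Lipschitz, replace $(A,Q)$ by $(\kappa A,Q/\kappa)$. This preserves $\hat AQ$ and makes $Q'$ small.

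Now assume that the domain is fixed. Let $A^0$ be the convolution of $A$ in $t$ with a mollifier. If the mollifier and $U$ are small, then $\norm{(A-A^0)R}$ is uniformly small. By the Kato--Rellich theorem \cite[Theorem 4.5]{KL12}, $A^0$ is self-adjoint on $W$, and its resolvent $R^0$ is close to $R$. The derivative $-R^0(A^0)'R^0$ of $R^0$ is norm continuous, and it is compact if $R$ is. Define $Q$ by \eqref{eq:Q} with $A^0$ in place of $A$, with $f$ fixed in advance. For a small enough mollifier, $f(A^0)$ is compact and $\norm{(\hat A-\hat A^0)Q}\le\frac12$. The previous paragraph then applies, with $c$ decreased by $\frac12$.
\end{proof}

\subsection{Symmetric positive operators}

We need a Hilbert module version of Friedrichs' theorem \cite{Fr}. Its proof uses the \emph{continuity method}: in a norm continuous path of operators between Banach spaces which is uniformly bounded below, either all members are surjective or none is.

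\begin{lemma}\label{lem:friedrichs}
Let $P$ be a bounded Lipschitz family of self-adjoint operators on $\hat H$. Let $N\in\Lin(\cH)$ satisfy $\Re N+\frac12P'\ge c>0$. Then $\partial P+N$ is a bijection from $\cD=\{v: Pv\in\cW^1\}$ to $\cH$. Its inverse is adjointable, of norm at most $1/c$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $P$. The contractions $\rho=(1+\delta\partial)^{-1}$ map into $\cW^1$ and converge strongly to $1$ as $\delta\to0$. From $\partial\rho=(1-\rho)/\delta$ we get $[\partial\rho,P]=\rho P'\rho$. Hence, for $v\in\cD$,
\[
\partial P\rho v=\rho\,\partial Pv+(1-\rho)P'\rho v\longrightarrow\partial Pv .
\]
So $\cW^1$ is a core for the closed operator $\partial P$, and the identity
\begin{equation}\label{eq:parts}
\ip{\partial Pv}{w}+\ip v{\partial Pw}=\ip{P'v}w
\end{equation}
extends from $\cW^1$ to $\cD$. It implies $\norm{(\partial P+N)v}\ge c\norm v$. In particular, the range is closed.

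The hypothesis on $N$ is convex. By the continuity method, it is enough to prove surjectivity for $N=\lambda-P'$ with $\lambda=2L+1$. In this case $\partial P+N=P\partial+\lambda$ on $\cW^1$.

The operator $d=\partial\rho\rho^*=\frac12(\partial\rho+\partial\rho^*)$ is bounded and skew-adjoint, and it commutes with $\partial$. It satisfies $\norm{dv}\le\norm{\partial v}$ and $\norm{[d,P]}\le L$, so that $\norm{\Re(Pd)}\le L/2$. For $\tau\in[0,1]$ and $v\in\cW^1$ we have $\partial(\tau Pd+\lambda)v=(\tau Pd+\lambda)\partial v+\tau P'dv$. Therefore
\[
\norm{(\tau Pd+\lambda)v}\ge\norm v,\qquad\norm{\partial(\tau Pd+\lambda)v}\ge(\lambda-\tfrac32L)\norm{\partial v}\ge\norm{\partial v}.
\]
By the continuity method, $Pd+\lambda$ is bijective on $\cW^1$. Given $f\in\cW^1$, solve $(Pd+\lambda)v=f$ and put $w=\rho\rho^*v$. Then $(P\partial+\lambda)w=f+\lambda(w-v)$ and $\norm{w-v}\le\delta\norm{\partial v}\le\delta\norm{\partial f}$. So the range is dense, and hence it is all of $\cH$.

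The pair $(-P,N^*+P')$ satisfies the same hypothesis. By \eqref{eq:parts}, the inverse for this pair is the adjoint of the inverse for $(P,N)$.
\end{proof}

\subsection{Self-adjointness, continuity and the Fredholm property}

Let $A$ be tame. The homotopy will pass through operators of the form
\begin{equation}\label{eq:D}
D=\eps\gamma\partial+V,\qquad V(t)=\hat A_x(\psi(t))+\varphi(t)J,\qquad\dom D=\cW:=\cW^1\cap\dom V.
\end{equation}
Here $0<\eps\le1$. The functions $\psi$ and $\varphi$ are continuous, and constant on $(-\infty,-1]$ and on $[1,\infty)$. We assume that $\psi$ is piecewise affine with $|\psi'|\le1$, and that $|\varphi|\le2$.

\begin{proposition}\label{prop:sa}
The operator $D$ is self-adjoint. Each point of $X$ has a neighborhood on which
\begin{equation}\label{eq:maxreg}
\norm{Vu}+\eps\norm{\partial u}\le C(\norm{Du}+\norm u),\qquad u\in\cW,
\end{equation}
with $C$ independent of $x,\eps,\psi,\varphi$. Moreover, $D$ is gap continuous in $(x,\eps,\psi,\varphi)$, where the functions carry the supremum norm.
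\end{proposition}

\begin{proof}
Replace $K$ by $K+|JQ+QJ|$, and abbreviate $Q_x\circ\psi$ and $K_x\circ\psi$ to $Q$ and $K$. The family $P=\eps\gamma Q$ is self-adjoint and Lipschitz. A convex combination of the two inequalities \eqref{eq:tame} gives
\begin{equation}\label{eq:positive}
\Re(VQ)+\tfrac12P'+K\ge c .
\end{equation}
We have $Q=(V-i)^{-1}(VQ-iQ)$, and the second factor is a norm continuous family of invertible operators. So $Q$ maps $\cH$ bijectively onto $\dom V$. Hence it maps $\cD$ bijectively onto $\cW$, and $DQ=\partial P+VQ$. Also, $\cW\supset Q\cW^1$ is dense.

At each point $(x,t)$, the operator $Q$ has dense range. So $K$ lies within $c/4$ of an operator $QK_1Q$ with $K_1$ self-adjoint, and then $K\le c/4+\norm{K_1}Q^2$. By continuity and the compactness of $\bI$, we can shrink $U$ and find $\mu$ with $K\le c/2+\mu Q^2$ on $U\times\bI$. Now Lemma \ref{lem:friedrichs} shows that
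\[
(D+\mu Q)Q=\partial P+VQ+\mu Q^2:\cD\to\cH
\]
has an inverse of norm at most $2/c$. Thus the symmetric operator $D+\mu Q:\cW\to\cH$ is bijective with bounded inverse. So it is self-adjoint, and so is $D$. For $u=Qv$ we get $\norm{Vu}\le\frac2c\norm{VQ}\norm{(D+\mu Q)u}$. This implies \eqref{eq:maxreg}, after shrinking $U$ so that $Q$ and $\hat AQ$ are bounded on $U\times\bI$.

Let $D_1,D_2$ be two such operators, and put $u_1=(D_1+i)^{-1}f$ and $u_2=(D_2-i)^{-1}g$. Then
\begin{align*}
\ip f{((D_2-i)^{-1}-(D_1-i)^{-1})g}&=\ip{D_1u_1}{u_2}-\ip{u_1}{D_2u_2}\\
&=(\eps_1-\eps_2)\ip{\gamma\partial u_1}{u_2}+\ip{(V_1+i)u_1}{\Delta(V_2-i)u_2},
\end{align*}
where $\Delta=(V_2-i)^{-1}-(V_1-i)^{-1}$. By \eqref{eq:maxreg}, the resolvents of $D_1$ and $D_2$ differ in norm by at most a constant times $|1-\eps_2/\eps_1|+\sup_t\norm{\Delta(t)}$. Since $A$ is gap continuous and $\bI$ is compact, this proves the last claim.
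\end{proof}

If $S$ is a bounded self-adjoint Lipschitz family which anticommutes with $\gamma$, then integration by parts gives
\begin{equation}\label{eq:test}
\Re\ip{Du}{Su}=\Re\ip{Vu}{Su}+\tfrac\eps2\ip{\gamma S'u}u,\qquad u\in\cW .
\end{equation}

\begin{lemma}\label{lem:easy}
The operator $D$ is invertible in each of the following cases:
\begin{enumerate}
\item $V$ is constant and invertible;
\item $\hat A_x\circ\psi$ is constant and invertible;
\item $\varphi$ is constant and nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:test} with the constant families $S=V^{-1}$, $S=(\hat A_x\circ\psi)^{-1}$ and $S=J/\varphi$, respectively. Since $\hat A$ and $J$ anticommute, the right-hand side is $\ip uu$ in each case.
\end{proof}

\begin{proposition}\label{prop:fredholm}
If $V(-1)$ and $V(1)$ are invertible, then $D$ is Fredholm.
\end{proposition}

\begin{proof}
By \eqref{eq:positive} and Lemma \ref{lem:friedrichs}, $E=(DQ+K)^{-1}$ exists. The operator $G_0=QE$ maps into $\cW$, and $DG_0=1-KE$.

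We claim that $\chi KE$ is compact for $\chi\in C_c(\bR)$. Put $K_\delta=KQ(Q^2+\delta)^{-1}$. Since $K(t)$ is compact and $Q(t)$ has dense range, $\norm{K(t)-K_\delta(t)Q(t)}$ decreases to $0$ as $\delta\searrow0$. The convergence is uniform in $t$, by Dini's theorem. So it suffices to show that $\chi K_\delta G_0$ is compact. The operator $\eps\gamma\partial G_0=1-(VQ+K)E$ is adjointable, so $G_0\in(1+\partial)^{-1}\Lin(\cH)$. Finally, $\chi K_\delta(1+\partial)^{-1}$ is compact by Rellich's lemma, because $\chi K_\delta\in C_0(\bR)\otimes\Kom(\hat H)$. This proves the claim.

By Lemma \ref{lem:easy}(1), the operators $\eps\gamma\partial+V(\pm1)$ have inverses $G_\pm$. Choose smooth functions with $\chi_-^2+\chi_0^2+\chi_+^2=1$, where $\chi_0$ has compact support and $\chi_\pm$ is supported in $\pm[1,\infty)$. Their derivatives can be made as small as we like. Then $G=\sum_j\chi_jG_j\chi_j$ maps into $\cW$, and
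\[
DG=1+\eps\sum_j\gamma\chi_j'G_j\chi_j-\chi_0KE\chi_0
\]
is invertible modulo compact operators. Since $DG=n(D)\cdot(1+D^2)^{1/2}G$, the self-adjoint operator $n(D)$ is right invertible modulo compact operators. Hence it is Fredholm.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The rotation}

Let $\bar t$ be the point of $\bI$ closest to $t\in\bR$. For $s\in\bI$, $\theta\in[0,\pi/2]$ and $\eps\in(0,1]$, put
\[
\psi(t)=\bar t\cos\theta+s\sin\theta,\qquad\varphi(t)=s\cos\theta-\bar t\sin\theta,
\]
and let $D^{\eps,\theta}_{s,x}$ be the resulting operator \eqref{eq:D}. It is odd and $\Cl^{p,q}$-linear. We have $V^2=\hat A(\psi)^2+\varphi^2$ and $\psi^2+\varphi^2=\bar t^2+s^2$. If $|t|\ge1$ or $|s|=1$, it follows that $\varphi(t)\neq0$ or $|\psi(t)|\ge1$, and so $V(t)$ is invertible. By Propositions \ref{prop:sa} and \ref{prop:fredholm}, the $D^{\eps,\theta}_{s,x}$ form a gap continuous family of Fredholm operators.

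By Lemma \ref{lem:easy}, these operators are invertible for $x\in Y$. They are also invertible if $s=\pm1$ and $\theta\in\{0,\pi/2\}$. For the remaining angles we have to make $\eps$ small.

\begin{lemma}\label{lem:adiabatic}
There is a continuous function $\eps_0:X\to(0,1]$ such that $D^{\eps,\theta}_{\pm1,x}$ is invertible for all $\theta$ and all $\eps\le\eps_0(x)$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to find a constant $\eps_0$ which works near a given point $x_0$. Let $C$ be as in \eqref{eq:maxreg}. For $s=\pm1$, the inverse $V^{-1}$ is norm continuous in $(x,\theta,\bar t)$, self-adjoint, and anticommutes with $\gamma$. Mollify $V^{-1}$ in $t$, at the point $x_0$. We obtain families $S$, with $\norm S$ and $\norm{S'}$ bounded uniformly in $\theta$, such that $\norm{S-V^{-1}}\le1/(4C)$ for all $x$ near $x_0$. Now $\ip{Vu}{Su}=\ip uu+\ip{Vu}{(S-V^{-1})u}$. So \eqref{eq:test} and \eqref{eq:maxreg} give
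\[
\norm u\le\norm S\norm{Du}+\tfrac14(\norm{Du}+\norm u)+\tfrac\eps2\norm{S'}\norm u .
\]
If $\eps\norm{S'}\le1$, then $D$ is bounded below, and hence invertible.
\end{proof}

\begin{theorem}\label{thm:tame}
Let $A$ be a tame family over a paracompact pair $(X,Y)$. Then $D_A$ is a gap continuous family of self-adjoint Fredholm operators on the natural domain, invertible over $Y$, and $\bott(\susp(A))=\Lambda(A)$.
\end{theorem}

\begin{proof}
The first claim has been proven, as $D_A=D^{1,0}_{0,x}$. Moreover $D^{1,0}_{s,x}=D_A+sJ$, which represents $\bott(\susp(A))$ by \eqref{eq:bott}. Move $(\eps,\theta)$ along the polygon
\[
(1,0)\to(\eps_0(x),0)\to(\eps_0(x),\pi/2)\to(1,\pi/2).
\]
Along the way, all operators are Fredholm, and they are invertible if $s=\pm1$ or $x\in Y$. So this is a concordance over $(\bI,\partial\bI)\times(X,Y)$. It ends at
\[
D^{1,\pi/2}_{s,x}=b+\hat A_x(s),\qquad b=\gamma\partial-\bar tJ=\mat0{-\partial+\bar t}{\partial+\bar t}0 .
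\]
The ordinary differential operator $b$ on $L^2(\bR;\bR^2)$ is self-adjoint and Fredholm. Its kernel is spanned by $(\xi,0)$, where $\xi$ is the unit vector proportional to $\exp(-\int_0^t\bar\tau\,d\tau)$. This gives a splitting $\cH=H\oplus\cH^\perp$, which is preserved by $b$, by $\hat A_x(s)$, and by the Clifford structure. On the first summand, the Clifford structure is the original one and the operator is $A_x(s)$. On the second summand, $b$ is invertible and anticommutes with $\hat A_x(s)$. There we have $\Re\ip{(b+\hat A_x(s))u}{b^{-1}u}=\ip uu$, so the operator is invertible. Hence the final class is $\Lambda(A)$.
\end{proof}

Theorem \ref{thmB} follows from Theorem \ref{thm:tame} and Proposition \ref{prop:examples}. The only choice in the homotopy is the function $\eps_0$, and the admissible functions form a convex set.

\subsection{Positive scalar curvature}

\begin{proof}[Proof of Theorem \ref{thmA}]
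Let $g_t$ be the convex interpolation between the two fiberwise metrics, reparametrized so that it extends smoothly and constantly to $|t|\ge1$. Let $H_x$ be the module of twisted $L^2$-spinors for $g_{-1}$ on the fiber $M_x$. We identify the spinors for $g_t$ with those for $g_{-1}$ by parallel transport in $(\bR\times M_x,dt^2+g_t)$, multiplied by the square root of the ratio of the volume densities. This identification is unitary. The same procedure compares the metrics over nearby points of $X$, and this gives the local trivializations.

The twisted Dirac operators now become elliptic differential operators $A_x(t)$ of order one, whose coefficients are continuous in $(x,t)$. They are self-adjoint on the first Sobolev module and have compact resolvent \cite{MF,Eb2}. By the Lichnerowicz formula, $A_x(\pm1)$ is invertible, and over $Y$ nothing depends on $t$. So we are in case (3) of Theorem \ref{thmB}.

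By definition, $\inddiff_H=\Lambda(A)$. The Dirac operator of the cylinder has the same symbol as $D_A$. The two operators agree for $|t|\ge1$ and over $Y$, see \cite[\S3.4]{Eb}. Their difference is a compactly supported bundle endomorphism, hence relatively compact, and the linear homotopy shows that $\inddiff_{GL}=\susp(A)$. This proves the second statement.

The space $X=\Riem^+(M)\times\Riem^+(M)$ is metrizable, and so is $\bI\times X$. The first statement therefore follows from the second, with $Y$ the diagonal, by the representability result recalled in Section \ref{sec:model}.
\end{proof}

\begin{remark}\label{rem:open}
Let $M$ be noncompact. Consider complete metrics of uniformly positive scalar curvature which agree with a given one outside a fixed compact set. Then $A'$ is a compactly supported operator of order one, so $R'=-RA'R$ is compact by Rellich's lemma. Hence $R(t)-R(-1)$ is compact, and all $A(t)$ are Fredholm. Case (2) of Theorem \ref{thmB} applies, and Theorem \ref{thmA} holds for these spaces of metrics as well.
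\end{remark}

\section{Counterexamples}\label{sec:examples}

We now prove Theorem \ref{thmC}. Here $B=\bR$, $T=\partial+A$, and $\cW$ is the natural domain of $T$. For invertible $A$ we have $R=A^{-1}(1-iA^{-1})^{-1}$, and hence
\[
\norm{R(t)-R(t')}\le\norm{A(t)^{-1}-A(t')^{-1}}.
\]
So it suffices to estimate inverses. Fix a smooth function $\chi$ with support in $(-1,1)$ which equals $1$ on $[-\frac12,\frac12]$. Let
\[
\sigma=\mat100{-1},\qquad\Omega=\mat0{-1}10,\qquad\sigma(y)=e^{y\Omega}\sigma e^{-y\Omega}.
\]
Then $\sigma(y)$ is a reflection, and $\norm{\sigma'(y)}=2$.

\subsection{Lipschitz constant \texorpdfstring{$2$}{2}}

On $\bigoplus_{n\ge1}\bR^2$, let $A(t)=\bigoplus_n n\sigma(nt)$ for $t\in\bI$. The inverse is compact and Lipschitz with constant $2$. In the $n$-th block,
\[
T(e^{nt\Omega}z)=e^{nt\Omega}(z'+n(\sigma+\Omega)z).
\]
The matrix $\sigma+\Omega$ is nonzero and has square zero. Choose $v$ such that $w=(\sigma+\Omega)v\ne0$, and put $u_n=e^{nt\Omega}(\chi w-\chi'v/n)$. Then $Tu_n=-e^{nt\Omega}\chi''v/n\to0$. The $u_n$ are orthogonal, and their norms have a positive limit. So no closed extension of $T$ is Fredholm, which proves (1).

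\subsection{Lipschitz constant greater than \texorpdfstring{$2$}{2}}

The idea is to pass one negative eigenvalue along an infinite chain of coordinates, in such a way that the solutions of $Tu=0$ do not follow it.

For an odd integer $m\ge3$, let $\alpha\in(0,\pi/2)$ solve $\frac{m\pi}2\sin\alpha+\alpha=\pi$. Put $r=1/\cos\alpha$, $\nu=\tan\alpha$ and $y_0=m\pi/(2r)$, so that $\nu y_0=\pi-\alpha$. As $m\to\infty$, we have $r\to1$. So we can fix $m$ and $\beta>0$ with $2r+1/\beta\le L$.

Put $t_n=e^{-ny_0/\beta}$ for $n\ge0$, $t_n=1$ for $n<0$, and $I_n=[t_n,t_{n-1}]$. Let $a_k$ be the continuous function which equals $\beta/t$ on $[t_{k+1},t_{k-1}]$ and is locally constant elsewhere. Let $H$ have the orthonormal basis $e_0,e_1,\dots$. For $t\le0$, let $A(t)=\diag(a_k(t))$. For $t\in I_n$, $n\ge1$, let $A(t)e_k=a_k(t)e_k$ if $k\ne n-1,n$. On the plane with ordered basis $(e_{n-1},e_n)$, let
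\[
A(t)=\frac\beta t\,\sigma(ry),\qquad y=\beta\log(t/t_n)\in[0,y_0].
\]
Since $\sigma(ry_0)=-\sigma$, the two definitions at $t_n$ agree: $A(t_n)$ is $\diag(a_k(t_n))$ with the sign of the $n$-th entry reversed.

The inverse of $A$ is compact. Its derivative on $I_n$ has norm at most $1/\beta+2r\le L$, and $\norm{A(t)^{-1}-A(0)^{-1}}=O(t_n)$ there. So $A^{-1}$ is Lipschitz with constant $L$. With $Z=\diag(1/t_k)$, the norms $\norm{A(t)w}$ and $\norm{Zw}$ are equivalent, uniformly in $t$. Thus $\cW=\cW^1\cap L^2(\bR;\dom Z)$.

\begin{lemma}\label{lem:reflect}
The solution of $u'+Au=0$ on $I_n$ with $u(t_n)=e_n$ satisfies $u(t_{n-1})\in\bR e_n$.
\end{lemma}

\begin{proof}
Write $u=e^{ry\Omega}z$. Then $dz/dy=-Nz$, where $N=\sigma+r\Omega$ and $N^2=-\nu^2$. So $z(y)=(\cos\nu y-N\nu^{-1}\sin\nu y)e_n$. The $e_n$-component of $z(y_0)$ is
\[
\cos\nu y_0+\nu^{-1}\sin\nu y_0=-\cos\alpha+\sin\alpha/\tan\alpha=0.
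\]
Hence $z(y_0)\in\bR e_{n-1}$, and $e^{ry_0\Omega}=\pm\Omega$ maps this line to $\bR e_n$.
\end{proof}

Let $A^\sharp(t)=A(t)$ for $t\le1$ and $A^\sharp(t)=|A(1)|$ for $t>1$, and put $T^\sharp=\partial+A^\sharp$. For $t\ge s$, let $\Phi(t,s)e_k$ be the solution of $T^\sharp u=0$ with $u(s)=e_k$. The coordinate $e_k$ is coupled only to $e_{k+1}$, on $I_{k+1}$, and afterwards to $e_{k-1}$, on $I_k$.

If $s\le t_k$, then by Lemma \ref{lem:reflect} no $e_{k-1}$-component is left at the end of $I_k$. If $s\in I_k$, there may be such a component, but then no $e_{k-2}$-component is left at the end of $I_{k-1}$. So the solution stays in the span of $e_{k-2},\dots,e_{k+1}$. Outside $[t_{k+1},t_{k-2}]$, it lies in coordinates on which $A^\sharp$ is diagonal, with entries at least $c/t_k$. That interval has length $O(t_k)$, and on it $\norm{A^\sharp u}=O(1/t_k)\norm u$. Therefore
\[
\norm{\Phi(t,s)e_k}\le Ce^{-c(t-s)/t_k},
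\]
with $C,c>0$ independent of $k$, $s$ and $t$.

Put $Gf(t)=\int_{-\infty}^t\Phi(t,s)f(s)\,ds$. The matrix entries $G_{jk}$ vanish unless $-2\le j-k\le1$. By Young's inequality, they have norm $O(t_k)$ on $L^2(\bR)$. So both $ZG$ and $GZ$ are bounded. The identities $T^\sharp G=1$ and $GT^\sharp=1$ hold on smooth compactly supported functions with finitely many nonzero coordinates. By density, $G$ is the inverse of $T^\sharp:\cW\to L^2$.

The domain of $(T^\sharp)^*$ is the range of $G^*$, which lies in $L^2(\bR;\dom Z)$. For $w$ in this domain, $-w'+A^\sharp w\in L^2$ in the weak sense, so $w\in\cW$. Hence $(T^\sharp)^*=-\partial+A^\sharp$ on $\cW$.

Finally, $T=T^\sharp-2\beta\Pi$, where $\Pi$ is the projection onto $L^2([1,\infty);\bR e_0)$. This perturbation is bounded, so $T^*=-\partial+A$ on $\cW$. The operator $TG=1-2\beta\Pi G$ is triangular with respect to $\ker\Pi\oplus\operatorname{im}\Pi$. Its diagonal entries are $1$ and $(\partial-\beta)(\partial+\beta)^{-1}$, where $\partial$ acts on $L^2[1,\infty)$ with boundary value $0$. The second entry is injective, and its range is the orthogonal complement of $e^{-\beta t}$. So $T$ is Fredholm of index $-1$, which proves (2).

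\subsection{Weaker moduli of continuity}

Define $\delta_n$ by $\omega(\delta_n)=2^{-n}\omega(1)$. Concavity gives $\delta_n\le2^{-n}$, and the hypothesis on $\omega$ gives $2^n\delta_n\to0$. Put $t_n=\sum_{k>n}\delta_k$ and $I_n=[t_n,t_{n-1}]$, and let $Z=\diag(2^k)_{k\ge0}$. On $I_n$, let the unit vector $v(t)$ turn from $e_n$ to $e_{n-1}$ at constant speed, and let $v(t)=e_0$ for $t\ge t_0$. With $p(t)$ the projection onto $v(t)$, put
\[
A(t)=Z^{1/2}(1-2p(t))Z^{1/2}\quad(t>0),\qquad A(t)=Z\quad(t\le0).
\]
Then $A(t)^{-1}=Z^{-1/2}(1-2p(t))Z^{-1/2}$ for $t>0$. For $t,t'\in I_n$, concavity gives
\[
\norm{A(t)^{-1}-A(t')^{-1}}\le C2^{-n}|t-t'|/\delta_n\le C'\omega(|t-t'|).
\]
Adjacent intervals are handled by the triangle inequality. If $t\in I_n$ and $t'\le t_{n+1}$, then both inverses lie within $O(2^{-n})$ of $Z^{-1}$, and $t-t'\ge\delta_{n+1}$. So $A^{-1}$ has modulus of continuity $C''\omega$. We may multiply $A$ by a constant to achieve $C''=1$, since this does not affect the remaining claims.

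Again $\cW=\cW^1\cap L^2(\bR;\dom Z)$. Let $A^\flat=Z$ for $t<t_0$ and $A^\flat=A(t_0)=\diag(-1,2,4,\dots)$ for $t\ge t_0$. Then $\partial+\kappa A^\flat$ is a direct sum of scalar operators. On $\cW$, it is Fredholm of index $-1$, with adjoint $-\partial+\kappa A^\flat$.

We have $A-A^\flat=\sum_nS_n$, where $S_n$ is supported on $I_n$, involves only the coordinates $u_{n-1}$ and $u_n$, and has norm at most $2^{n+1}$. Each $S_n:\cW\to L^2$ is compact. From $\sup|u_k|^2\le2^{-k}(\norm{u_k'}^2+4^k\norm{u_k}^2)$ we get
\[
\norm{S_nu}^2\le C\,2^n\delta_n\sum_{k=n-1}^n\big(\norm{u_k'}^2+4^k\norm{u_k}^2\big).
\]
The $S_n$ have disjoint supports and $2^n\delta_n\to0$. So $A-A^\flat:\cW\to L^2$ is compact. A relatively compact symmetric perturbation preserves both the index and the formula for the adjoint. This proves (3).

\subsection{Riesz continuous paths}

On $\bC^2$, viewed as a real Hilbert space, let
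\[
S_n=\mat{n^{-2}}{2/n}{2/n}1,\qquad\Theta=\mat000i .
\]
Since $\det S_n<0$, there is a unit vector $w$ with $S_nw=-\mu w$ and $\mu>0$. Moreover, $\operatorname{sign}(S_n)\to\diag(-1,1)$. As $r\to\infty$, the real parts of the eigenvalues of $S_n+r\Theta$ tend to $n^{-2}$ and $1$. Fix $r=r_n$ such that both are positive.

For a large number $N$, let $A_n(t)=NS_n$ for $t\le0$ and $A_n(t)=Ne^{Nrt\Theta}S_ne^{-Nrt\Theta}$ for $0\le t\le1$. The function
\[
u(t)=e^{N\mu t}w\quad(t\le0),\qquad u(t)=e^{Nrt\Theta}e^{-Nt(S_n+r\Theta)}w\quad(0\le t\le1)
\]
solves $u'+A_nu=0$. As $N\to\infty$, it is exponentially small on the support of $\chi'$, while $\norm{\chi u}^2\ge c/N$. Choose $N=N_n$ so large that $\norm{(\partial+A_n)\chi u}\le\norm{\chi u}/n$ and $|A_n|\ge n$.

The path $A=\bigoplus_nA_n$ is invertible, with compact resolvent. Since $\Theta$ commutes with $\diag(-1,1)$, the operators $A_n(1+A_n^2)^{-1/2}$ converge to $\diag(-1,1)$, uniformly in $t$. Hence $A$ is Riesz continuous. After normalization, the functions $\chi u$ form an orthonormal sequence on which $T$ tends to $0$. This proves (4) and completes the proof of Theorem \ref{thmC}.

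\begin{thebibliography}{99}
\bibitem{AM} A. Abbondandolo and P. Majer, \emph{Ordinary differential operators in Hilbert spaces and Fredholm pairs}, Math. Z. 243 (2003).
\bibitem{At} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford 19 (1968).
\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. 79 (1976).
\bibitem{AW} S. Azzali and C. Wahl, \emph{Spectral flow, index and the signature operator}, J. Topol. Anal. 3 (2011).
\bibitem{BLP} B. Booss-Bavnbek, M. Lesch and J. Phillips, \emph{Unbounded Fredholm operators and spectral flow}, Canad. J. Math. 57 (2005).
\bibitem{BERW} B. Botvinnik, J. Ebert and O. Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature}, Invent. Math. 209 (2017).
\bibitem{BCDR} C. Bourne, A. L. Carey, K. van den Dungen and A. Rennie, \emph{Analytic index theory and spectral flow in real Hilbert $C^*$-modules}, arXiv:2606.31322.
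\bibitem{BCLR} C. Bourne, A. L. Carey, M. Lesch and A. Rennie, \emph{The KO-valued spectral flow for skew-adjoint Fredholm operators}, J. Topol. Anal. 14 (2022).
\bibitem{Bug} L. Buggisch, \emph{The spectral flow theorem for families of twisted Dirac operators}, Ph.D. thesis, Universit\"at M\"unster.
\bibitem{vdD} K. van den Dungen, \emph{The index of generalised Dirac--Schr\"odinger operators}, J. Spectr. Theory 9 (2019).
\bibitem{vdD2} K. van den Dungen, \emph{Dirac--Schr\"odinger operators, index theory, and spectral flow}, arXiv:2407.02993.
\bibitem{Eb} J. Ebert, \emph{The two definitions of the index difference}, Trans. Amer. Math. Soc. 369 (2017), 7469--7507.
\bibitem{Eb2} J. Ebert, \emph{Elliptic regularity for Dirac operators on families of noncompact manifolds}, arXiv:1608.01699.
\bibitem{Fr} K. O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958).
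\bibitem{GPW} D. Garrisi, A. Portaluri and L. Wu, \emph{Fixed-space indices and symmetry breaking in variational problems}, arXiv:2611.19490.
\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).
\bibitem{Hit} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).
\bibitem{KL12} J. Kaad and M. Lesch, \emph{A local global principle for regular operators in Hilbert $C^*$-modules}, J. Funct. Anal. 262 (2012).
\bibitem{KL13} J. Kaad and M. Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. 248 (2013).
\bibitem{KT} T. Kato and H. Tanabe, \emph{On the abstract evolution equation}, Osaka Math. J. 14 (1962).
\bibitem{Lance} E. C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.
\bibitem{MF} A. S. Mishchenko and A. T. Fomenko, \emph{The index of elliptic operators over $C^*$-algebras}, Math. USSR Izv. 15 (1980).
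\bibitem{Rab} P. J. Rabier, \emph{The Robbin--Salamon index theorem in Banach spaces with UMD}, Dyn. Partial Differ. Equ. 1 (2004).
\bibitem{RS} J. Robbin and D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995).
\bibitem{Wahl} C. Wahl, \emph{On the noncommutative spectral flow}, J. Ramanujan Math. Soc. 22 (2007).
\end{thebibliography}

\end{document}
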